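\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wco}{W_{\psi,\varphi}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\ls}{\limsup_{|\varphi(a)|\to1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The exact essential norm of a weighted composition operator on BMOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the essential norm of every bounded weighted composition operator $f\mapsto\psi(f\circ\varphi)$ on $BMOA$. This replaces the two-sided estimate of Laitila and Lindstr\"om by an identity. We deduce their estimate with explicit constants and an optimal lower bound. For pointwise multipliers, and whenever $\varphi$ induces a compact composition operator, the identity takes a closed form. An example shows that these closed forms fail in general.
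\end{abstract}

\maketitle

\section{Introduction}

An analytic function $\psi$ on the open unit disc $\D$ and an analytic map $\varphi\colon\D\to\D$ determine the weighted composition operator
\[
\wco f=\psi\cdot(f\circ\varphi).
\]
The choices $\varphi(z)=z$ and $\psi=1$ give the multiplier $M_\psi$ and the composition operator $C_\varphi$. Our purpose is to find the exact value of the essential norm $\n{\wco}_e$, the distance from $\wco$ to the compact operators, on the space $BMOA$.

Let $\n{\cdot}_p$ be the norm of the Hardy space $H^p$, taken with respect to normalized arc length $m$ on $\partial\D$. For $a\in\D$ put $\sigma_a(z)=(a-z)/(1-\bar az)$ and $T_af=f\circ\sigma_a-f(a)$. The space $BMOA$ consists of the $f\in H^2$ with
\[
\n f_*=\sup_{a\in\D}\n{T_af}_2<\infty,
\]
and it carries its usual norm $\n f=|f(0)|+\n f_*$. The subspace $VMOA$ is defined by the condition $\n{T_af}_2\to0$ as $|a|\to1$. See \cite{gar,gir} for background.

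Write $\varphi_a=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a$ and $L(a)=\log\frac2{1-|a|^2}$, and let
\[
\alpha(a)=|\psi(a)|\,\n{\varphi_a}_2,\qquad \beta(a)=L(\varphi(a))\n{T_a\psi}_2 .
\]
Laitila \cite{lai} proved that $\wco$ is bounded on $BMOA$ if and only if $\alpha$ and $\beta$ are bounded. Building on \cite{WZZ,col,GLL}, Laitila and Lindstr\"om \cite{LL} showed that then
\begin{equation}\label{eq:LL}
\n{\wco}_e\asymp A+B,\qquad A=\limsup_{n\to\infty}\n{\psi\varphi^n}_*,\quad B=\ls\beta(a),
\end{equation}
where $\asymp$ means comparability up to absolute constants. Throughout, a supremum over the empty set is zero, so that $B=0$ if $\n\varphi_\infty<1$. Further estimates of this type are due to Li and Liu \cite{LiLiu}. Laitila, Lindstr\"om and Norrbo \cite{LLN}, extending \cite{LNST}, showed that compactness and weak compactness of $\wco$ are both equivalent to $\alpha(a)+\beta(a)\to0$ as $|\varphi(a)|\to1$. This was carried over to weighted spaces in \cite{nor}. Shi and Zhu \cite{SZ} recently obtained an analogue of \eqref{eq:LL} for differences of composition operators.

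These estimates determine the essential norm only up to unspecified constants. On the Bloch space $\mathcal B$ the exact essential norm of $C_\varphi$ was found by Montes-Rodr\'iguez \cite{MR1}, and Zhao \cite{zhao} showed that it equals $\frac\e2\limsup_n\n{\varphi^n}_{\mathcal B}$. To our knowledge no general exact formula was available on $BMOA$, even for $C_\varphi$ or $M_\psi$.

To state our results, put
\[
c=\frac{\sqrt2}{\pi},\qquad \U=\{g\in BMOA: g(0)=0,\ \n g_*\le1\},
\]
and define
\[
\gamma(a)=\sup_{g\in\U}\big\Vert\psi(a)\,g\circ\varphi_a+cL(\varphi(a))\,T_a\psi\big\Vert_2,\qquad \Gamma=\ls\gamma(a).
\]

\begin{theorem}\label{thm1}
The operator $\wco$ is bounded on $BMOA$ if and only if $\psi,\psi\varphi\in BMOA$ and $\Gamma<\infty$. In that case
\[
\n{\wco}_e=\Gamma .
\]
The distances from $\wco$ to the weakly compact operators and to the strictly singular operators are also equal to $\Gamma$. If $\wco$ preserves $VMOA$, the same three identities hold on $VMOA$.
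\end{theorem}

The first consequence is a form of \eqref{eq:LL} with explicit constants. Here the term $B$ is also expressed through the powers of $\varphi$, as was done on the Bloch space in \cite{HL}.

\begin{theorem}\label{thm2}
If $\wco$ is bounded on $BMOA$, then
\begin{gather}
\ls\sqrt{\alpha(a)^2+c^2\beta(a)^2}\le\n{\wco}_e\le\ls\big(\sqrt3\,\alpha(a)+c\beta(a)\big),\label{eq:ab}\\
\max\{A,cB\}\le\n{\wco}_e\le2\sqrt2\,A+cB,\label{eq:AB}\\
B=\limsup_{n\to\infty}\,(\log n)\Big\Vert\int_0^z\psi'(w)\varphi(w)^n\dd w\Big\Vert_*.\label{eq:B}
\end{gather}
\end{theorem}

In two opposite situations the supremum over $\U$ can be eliminated. Let
\[
\gamma_1(a)=\Big(\alpha(a)^2+c^2\beta(a)^2+2cL(\varphi(a))\,|\psi(a)\langle\varphi_a,T_a\psi\rangle|\Big)^{1/2},
\]
where $\langle\cdot,\cdot\rangle$ is the inner product of $H^2$.

\begin{theorem}\label{thm3}
{\rm(i)} If $M_\psi$ is bounded on $BMOA$, then
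\[
\n{M_\psi}_e=\limsup_{|a|\to1}\Big(|\psi(a)|+\frac{\sqrt2}{\pi}L(a)\n{\psi\circ\sigma_a-\psi(a)}_2\Big).
\]

{\rm(ii)} There is an absolute constant $C$ such that every bounded $\wco$ satisfies
\[
\Big|\n{\wco}_e-\ls\gamma_1(a)\Big|+\Big|\ls\alpha(a)-\frac\e2A\Big|\le C\n{C_\varphi}_e\n{\wco}_e .
\]
In particular, if $C_\varphi$ is compact, then $\n{\wco}_e=\ls\gamma_1(a)$ and
\begin{equation}\label{eq:zhao}
\max\Big\{\frac\e2A,\,cB\Big\}\le\n{\wco}_e\le\frac\e2A+cB .
\end{equation}
\end{theorem}

For $\psi=1$, part (ii) gives $\n{C_\varphi}_e=\frac\e2A+O(A^2)$. One might therefore hope that the upper bound in \eqref{eq:zhao} holds for all symbols, or that $\n{\wco}_e$ always equals the upper limit of $\gamma_1$ or of $\alpha+c\beta$. Part (iii) of our last theorem disproves all three statements.

\begin{theorem}\label{thm4}
{\rm(i)} For any prescribed values $A>0$ and $B\ge0$ there is a multiplier with these values and with $\n{M_\psi}_e=\max\{A,cB\}$.

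{\rm(ii)} There is a bounded $\wco$ with $C_\varphi$ compact, $A,B>0$ and $\n{\wco}_e=\frac\e2A+cB$.

{\rm(iii)} If $\varphi(z)=\exp\big(-(\frac{1+z}{1-z})^\theta\big)$ and $\theta>0$ is small enough, then
\[
\frac\e2\limsup_{n\to\infty}\n{\varphi^n}_*<\ls\n{\varphi_a}_2<\n{C_\varphi}_e .
\]
\end{theorem}

Thus the lower bound in \eqref{eq:AB} is the best possible function of $A$ and $B$, and the best lower constant in \eqref{eq:LL} is $\sqrt2/(\pi+\sqrt2)$. The coefficient of $B$ in the upper bound is also optimal. We have not found the best coefficient of $A$ in that bound; it lies in $(\e/2,2\sqrt2]$.

Section \ref{sec:prel} contains the tools. The four theorems are proved, in order, in Sections \ref{sec:1}--\ref{sec:4}.

\section{Preliminary results}\label{sec:prel}

The letter $C$ denotes absolute constants. Let $P[u]$ be the Poisson integral of $u$, let $\nu$ be normalized area measure, and put $G(a,z)=-\log|\sigma_a(z)|^2$ and $k_a(z)=(1-|a|^2)^{1/2}/(1-\bar az)$. The following facts are standard \cite{gar,gir}. For $f\in H^2$,
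\begin{gather}
\n{T_af}_2^2=P[|f|^2](a)-|f(a)|^2=\min_{\lambda\in\mathbb C}\n{(f-\lambda)k_a}_2^2=\int_\D|f'(z)|^2G(a,z)\dd\nu(z),\label{eq:LP}\\
(1-|a|^2)|f'(a)|\le\n{T_af}_2,\quad \n{T_wT_af}_2=\n{T_{\sigma_a(w)}f}_2,\quad \n f_*\le\sqrt2\,\n{\Im f}_\infty.\label{eq:basic}
\end{gather}
The John--Nirenberg inequality states that $\n{T_af}_p\le C_p\n f_*$ for $p<\infty$. Littlewood's inequality states that $\n{f\circ\phi}_p\le\n f_p$ for analytic $\phi\colon\D\to\D$ with $\phi(0)=0$. It implies $\n{f\circ\varphi}_*\le\n f_*$ for every $\varphi$.

For $\chi\in H^\infty$ let $I_\chi f(z)=\int_0^z\chi f'$, so that $T_aI_\chi f=I_{\chi\circ\sigma_a}T_af$. The measure $|f'|^2G(0,\cdot)\dd\nu$ is a Carleson measure with constant at most $C\n f_*^2$. Hence \eqref{eq:LP} gives
\begin{equation}\label{eq:I}
\n{T_aI_\chi f}_2\le\n\chi_\infty\n{T_af}_2,\qquad \n{T_aI_\chi f}_2\le C\n{\chi\circ\sigma_a}_2\n f_* .
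\end{equation}

Our first lemma is an instance of the classical maximum principle for Green potentials. It lets us localize without losing a constant. We write $|f|_r=\max_{|z|\le r}(|f(z)|+|f'(z)|)$.

\begin{lemma}\label{lem:max}
Let $f\in BMOA$.

{\rm(i)} If $\n\chi_\infty\le1$ and $E$ is relatively closed in $\D$, then
\[
\n{I_\chi f}_*^2\le\sup_{a\in E}\n{T_af}_2^2+\n f_*^2\sup_{\D\setminus E}|\chi|^2 .
\]

{\rm(ii)} If $\psi,\psi\varphi\in BMOA$ and $0<r<1$, then
\[
\n{\wco f}_*\le\sup_{|\varphi(a)|\ge r}\n{T_a\wco f}_2+\sqrt2\,(\n\psi_*+\n{\psi\varphi}_*)\,|f|_r .
\]
\end{lemma}

\begin{proof}
Let $F\in H^2$, $t<1$ and $E_t=E\cap t\overline\D$. The function $a\mapsto\int_{E_t}|F'|^2G(a,\cdot)\dd\nu$ is continuous on $\overline\D$, harmonic in $\D\setminus E_t$ and zero on $\partial\D$. It is therefore bounded by its supremum over $E$. Letting $t\to1$ and using \eqref{eq:LP}, we get
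\[
\n F_*^2\le\sup_{a\in E}\n{T_aF}_2^2+\sup_{a\in\D}\int_{\D\setminus E}|F'|^2G(a,\cdot)\dd\nu .
\]
Taking $F=I_\chi f$ proves (i). For (ii) take $E=\{|\varphi|\ge r\}$ and $F=\wco f$, which is a product of two $H^4$ functions. We have
\[
F'=\psi'\cdot(f-zf')\circ\varphi+(\psi\varphi)'\cdot f'\circ\varphi,
\]
so $|F'|^2\le2|f|_r^2(|\psi'|^2+|(\psi\varphi)'|^2)$ off $E$.
\end{proof}

The next inequality is \cite[Prop.~2.3]{lai} with an explicit constant.

\begin{lemma}\label{lem:litt}
If $\phi\colon\D\to\D$ is analytic, $g\in H^2$ and $\phi(0)=g(0)=0$, then $\n{g\circ\phi}_2\le\sqrt3\,\n\phi_2\n g_2$.
\end{lemma}

\begin{proof}
By dilating $\phi$ we may assume $\n\phi_\infty<1$. Put $s=\n\phi_2^2$ and $H=P[|g|^2]$. Since $g/z\in H^2$, we have $|g(z)|^2\le|z|^2H(z)$. Also $\int H\circ\phi\dd m=H(0)=\n g_2^2$. Hence
\[
\n{g\circ\phi}_2^2\le\n g_2^2-\int(1-|\phi|^2)H\circ\phi\dd m=\int|g(\zeta)|^2\Big(1-\int\frac{(1-|\phi|^2)^2}{|\zeta-\phi|^2}\dd m\Big)\dd m(\zeta).
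\]
As $\int|\zeta-\phi|^2\dd m=1+s$, the Cauchy--Schwarz inequality shows that the inner integral is at least $(1-s)^2/(1+s)\ge1-3s$.
\end{proof}

Together with the choices $g(z)=\pm z$ and the parallelogram law, this gives
\begin{equation}\label{eq:gamma}
\sqrt{\alpha(a)^2+c^2\beta(a)^2}\le\gamma(a)\le\sqrt3\,\alpha(a)+c\beta(a).
\end{equation}

The constant $c$ is the maximal growth rate in $BMOA$. Let $\ell(z)=\log\frac{1+z}{1-z}$. This function maps $\D$ conformally onto the strip $|\Im w|<\pi/2$, and $\n\ell_2=1/c$.

\begin{lemma}\label{lem:growth}
Let $\eps>0$. If $|b|$ is close enough to $1$, then $|f(b)|\le(1+\eps)cL(b)\n f$ for all $f\in BMOA$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $|f(b)|\le L(b)$ for $f\in\U$. After a rotation it suffices to show the following: if $f_n\in\U$, $0<b_n\to1$ and $f_n(b_n)/L(b_n)\to\lambda$, then $|\lambda|\le c$.

Put $F_n=f_n\circ\ell^{-1}$ and $R_n=\ell(b_n)=L(b_n)+O(1)$. Real translations are automorphisms of the strip, so $F_n(t+\ell)-F_n(t)\in\U$ for all real $t$. Consequently
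\[
g_n(z)=\frac1{R_n}\int_0^{R_n}\big(F_n(t+\ell(z))-F_n(t)\big)\dd t=\frac1{R_n}\int_0^{\ell(z)}\big(F_n(R_n+w)-F_n(w)\big)\dd w
\]
satisfies $\n{g_n}_2\le1$. The functions $F_n(R_n+w)-F_n(R_n)$ and $F_n(w)$ are bounded on compact subsets of the strip, uniformly in $n$. Thus $g_n\to\lambda\ell$ locally uniformly, and $|\lambda|\n\ell_2\le1$.
\end{proof}

Finally we record the decomposition used in \cite{lai,LL}.

\begin{lemma}\label{lem:dec}
Suppose that $\psi\in BMOA$ and $B<\infty$, and write $b=\varphi(a)$. As $|b|\to1$, we have $\n{T_a\psi}_p\to0$ for every $p<\infty$, and
\[
\sup_{\n f_*\le1}\big\Vert T_a\wco f-\psi(a)\,(T_bf)\circ\varphi_a-f(b)\,T_a\psi\big\Vert_2\to0 .
\]
\end{lemma}

\begin{proof}
We have $\n{T_a\psi}_2=\beta(a)/L(b)\to0$. The first claim follows from H\"older's and the John--Nirenberg inequalities. The function in the display equals $T_a\psi\cdot(T_bf)\circ\varphi_a$, whose norm is at most $\n{T_a\psi}_4\n{T_bf}_4\le C\n{T_a\psi}_4$.
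\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

The upper bound needs compact operators $K$ with $\n{I-K}$ close to $1$. We obtain them by averaging dilations, as was done for weighted sup norms in \cite{MR2}. The additional point here is a commutator estimate in $H^2$.

\begin{lemma}\label{lem:K}
Let $\eps>0$ and $0<r<1$. There is a compact operator $K$ on $BMOA$, with range in $VMOA$, such that $\n{f-Kf}\le(1+\eps)\n f$ and $|f-Kf|_r\le\eps\n f$ for all $f\in BMOA$.
\end{lemma}

\begin{proof}
For $0<t<1$ put $f_t(z)=f(tz)$ and $S_tf=f-f_t$. The map $f\mapsto f_t$ is compact and has range in $VMOA$. Let $\n f\le1$. Then $\n{S_tf}_*\le2$, and $|S_tf|_r\to0$ uniformly in $f$ as $t\to1$. Since $|f_t'|\le(1-t^2)^{-1}$,
\begin{equation}\label{eq:outer}
\n{T_aS_tf}_2\le1+(1-t^2)^{-1}\n{\sigma_a-a}_2=1+(1-t^2)^{-1}(1-|a|^2)^{1/2}.
\end{equation}
Next put $u=f-f(a)$. Then $\n{k_au}_2\le1$ and
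\[
k_aS_tf=S_t(k_au)-(S_tk_a)\,u_t .
\]
As $S_t$ is a contraction on $H^2$, \eqref{eq:LP} gives
\begin{equation}\label{eq:inner}
\n{T_aS_tf}_2\le1+\n{S_tk_a}_\infty\n{1/k_a}_\infty .
\end{equation}
The last product tends to zero as $t\to1$, locally uniformly in $a$.

Fix $N>4/\eps$ and $\rho_0=0$, and choose $t_j$ and $\rho_j$ for $j=1,\dots,N$ in turn. By \eqref{eq:inner} we can choose $t_j$ so that, on the unit ball, $|S_{t_j}f|_r\le\eps$ and
\[
\n{T_aS_{t_j}f}_2\le1+\eps/2\quad\text{for }|a|\le\rho_{j-1}.
\]
By \eqref{eq:outer} there is $\rho_j\in(\rho_{j-1},1)$ such that the same bound holds for $|a|\ge\rho_j$. For each $a$ the bound thus fails for at most one $j$. So $Kf=\frac1N\sum_jf_{t_j}$ satisfies $\n{f-Kf}=\n{f-Kf}_*\le1+\eps/2+2/N$ and $|f-Kf|_r\le\eps$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\psi,\psi\varphi\in BMOA$ and $\Gamma<\infty$, then $\wco$ is bounded and $\n{\wco}_e\le\Gamma$. Moreover,
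\begin{equation}\label{eq:null}
\limsup_{n\to\infty}\n{\wco f_n}\le\Gamma
\end{equation}
whenever $\n{f_n}\le1$ and $f_n\to0$ locally uniformly.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, $B<\infty$. The set $\U$ is invariant under multiplication by scalars of modulus at most one. By convexity in $\lambda$,
\[
\n{\psi(a)\,g\circ\varphi_a+\lambda cL(\varphi(a))T_a\psi}_2\le\gamma(a)\qquad(g\in\U,\ |\lambda|\le1).
\]
Fix $\eps>0$. Lemmas \ref{lem:growth} and \ref{lem:dec} now provide $r\in(|\varphi(0)|,1)$ such that $\n{T_a\wco f}_2\le(\Gamma+\eps)\n f$ whenever $|\varphi(a)|\ge r$. By Lemma \ref{lem:max}(ii),
\[
\n{\wco f}\le(\Gamma+\eps)\n f+C_0|f|_r,\qquad C_0=|\psi(0)|+\sqrt2\,(\n\psi_*+\n{\psi\varphi}_*).
\]
This proves boundedness and \eqref{eq:null}. With $K$ as in Lemma \ref{lem:K}, it also gives
\[
\n{\wco-\wco K}\le(\Gamma+\eps)(1+\eps)+C_0\eps .\qedhere
\]
\end{proof}

For the lower bound we show that a single function of norm close to $1$ can have almost maximal size at a point $b$ and an almost arbitrary oscillation around $b$.

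\begin{lemma}\label{lem:test}
Let $\eps>0$. If $|b|$ is close enough to $1$, then for every $g\in\U$ there is $f\in VMOA$ with $f(0)=0$ and
\[
\n f_*\le1+\eps,\quad \n f_2\le2\eps,\quad \n{T_bf-g}_2\le3\eps,\quad |f(b)-cL(b)|\le2\eps L(b).
\]
\end{lemma}

\begin{proof}
By a rotation we may assume $0<b<1$. All limits below are taken as $b\to1$ and are uniform in $g$.

Let $g_1\in\U\cap VMOA$ be a dilate of $g$ with $\n{g-g_1}_2\le\eps$. Put $\chi(z)=((1-z)/2)^\eta$ with $\eta>0$, and $v=I_\chi g_1$. By \eqref{eq:I}, $v\in\U\cap VMOA$ and $\n{v-g_1}_2\le C\n{1-\chi}_2$. Fix $\eta$ so small that this is at most $\eps$. Since $\chi(1)=0$, \eqref{eq:I} also gives $\delta>0$, depending only on $\eps$, such that
\begin{equation}\label{eq:v}
\n{T_wv}_2\le\eps\qquad\text{for }|w-1|<\delta .
\end{equation}
Integrating the first inequality in \eqref{eq:basic} over $[0,b]$, we get $|v(b)|\le\eps L(b)+O(1)$.

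Next put $s=1-1/L(b)$, $t=\sigma_b(s)$ and
\[
u(z)=c\log\frac{1-sz}{1-tz}.
\]
Both $s$ and $t$ tend to $1$, because $1-t\le2(1-b)L(b)$. The arguments of $1-sz$ and $1-tz$ have the same sign and modulus less than $\pi/2$. Hence $|\Im u|\le c\pi/2$, and $\n u_*\le1$ by \eqref{eq:basic}. The identity
\[
1-s\sigma_b(z)=\frac{(1-sb)(1-tz)}{1-bz},
\]
and the same identity with $s$ and $t$ interchanged, give
\[
T_bu=-u,\qquad u(b)=c\log\frac{(1-sb)^2}{1-b^2}=cL(b)+O(\log L(b)).
\]
Furthermore $\n u_2\to0$, and $u\to0$ uniformly on $\overline\D\cap\{|z-1|\ge\delta/2\}$. Thus, for $|w-1|\ge\delta$,
\begin{equation}\label{eq:u}
\n{T_wu}_2^2\le P[|u|^2](w)\le\sup_{\zeta\in\partial\D,\,|\zeta-1|\ge\delta/2}|u(\zeta)|^2+4\delta^{-2}\n u_2^2\to0 .
\end{equation}

Let $f=u+T_bv$. Then $f\in VMOA$, $f(0)=0$, $f(b)=u(b)-v(b)$ and $T_bf=v-u$. For $b$ near $1$, \eqref{eq:v} and \eqref{eq:u} show that at every $w$ one of $\n{T_wu}_2$ and $\n{T_wv}_2$ is at most $\eps$. The other is at most $1$. Therefore $\n f_*=\n{v-u}_*\le1+\eps$. Also $\n f_2\le\n u_2+\eps$ by \eqref{eq:v}. The last two assertions follow from the estimates for $\n{v-g}_2$, $\n u_2$, $u(b)$ and $v(b)$.
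\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $\wco$ is bounded on $BMOA$. Let $R\colon VMOA\to BMOA$ be a bounded operator that is not bounded below on any copy of $c_0$. Then $\n{\wco|_{VMOA}-R}\ge\Gamma$.
\end{lemma}

\begin{proof}
Assume $\Gamma>0$. Choose $a_n\in\D$ and $g_n\in\U$ so that $b_n=\varphi(a_n)$ is admissible in Lemma \ref{lem:test} with $\eps=1/n$, $|b_n|\to1$, and
\[
\n{\psi(a_n)\,g_n\circ\varphi_{a_n}+cL(b_n)T_{a_n}\psi}_2\to\Gamma .
\]
Let $f_n$ be the corresponding functions. By Lemmas \ref{lem:litt} and \ref{lem:dec},
\[
\n{\wco f_n}\ge\n{T_{a_n}\wco f_n}_2\ge\Gamma-\frac{3\sqrt3\,\alpha(a_n)+2\beta(a_n)}n-o(1)=\Gamma-o(1).
\]
In particular, $\n{f_n}$ is bounded below for large $n$.

We use the following form of a result of Le\u\i bov \cite[Prop.~6]{LNST}: a normalized sequence in $VMOA$ that tends to zero in $H^2$ has a subsequence equivalent to the unit vector basis of $c_0$. Pass to such a subsequence of $(f_n)$. If $\n{Rf_n}\not\to0$, the Bessaga--Pe\l czy\'nski selection principle gives a further subsequence along which $(Rf_n)$ is a seminormalized basic sequence. Then $R$ is bounded below on the corresponding copy of $c_0$, a contradiction. So $\n{Rf_n}\to0$. Since $\n{f_n}\le1+1/n$, the lemma follows.
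\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\wco$ is bounded, then $\psi,\psi\varphi\in BMOA$, and $\Gamma<\infty$ by \eqref{eq:gamma} and the criterion of \cite{lai}. The converse and the upper bounds are in Lemma \ref{lem:upper}. Compact, weakly compact and strictly singular operators are not bounded below on any copy of $c_0$, so Lemma \ref{lem:lower} gives the lower bounds. If $\wco$ preserves $VMOA$, then so does $\wco K$, and both lemmas apply on $VMOA$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

The estimate \eqref{eq:ab} follows from Theorem \ref{thm1} and \eqref{eq:gamma}. Applying \eqref{eq:null} to $f_n=z^n$ gives $A\le\n{\wco}_e$. The rest of the theorem is contained in the next two lemmas, in which $\wco$ is assumed bounded.

\begin{lemma}
We have $\ls\alpha(a)\le\sqrt{8/3}\,A$.
\end{lemma}

\begin{proof}
Put $b=\varphi(a)$ and $\delta=1-|b|^2$. Since $|1-\bar bz|\ge\frac12(1+\delta-|z|^2)$,
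\[
|\sigma_b'(z)|^2\le\frac{16\delta^2}{(1+\delta-|z|^2)^4}=\sum_{n\ge1}p_n|nz^{n-1}|^2,\qquad p_n=\frac{8\delta^2(n+1)(n+2)}{3n(1+\delta)^{n+3}} .
\]
As $\delta\to0$, each $p_n$ tends to $0$ and $\sum p_n\to8/3$. We have $\varphi_a=T_a(\sigma_b\circ\varphi)$ and
\[
\psi(a)T_a(\varphi^n)=T_a(\psi\varphi^n)-(\varphi^n\circ\sigma_a)T_a\psi .
\]
Hence \eqref{eq:LP} yields
\[
\alpha(a)^2\le\sum_np_n|\psi(a)|^2\n{T_a(\varphi^n)}_2^2\le\sum_np_n\big(\n{\psi\varphi^n}_*+\n{T_a\psi}_2\big)^2 .
\]
The sequence $\n{\psi\varphi^n}_*$ is bounded, so we may let $|b|\to1$.
\end{proof}

\begin{lemma}
We have $B=\limsup_{n\to\infty}(\log n)\n{I_{\varphi^n}\psi}_*$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$. On $E_n=\{|\varphi|\ge1-n^{\eps-1}\}$ we have $L(\varphi(a))\ge(1-\eps)\log n$. Off $E_n$ we have $|\varphi^n|\le\exp(-n^\eps)$. By Lemma \ref{lem:max}(i), the upper limit in the statement is at most $B/(1-\eps)$.

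Conversely, put $b=\varphi(a)$ and $n=\lfloor(1-|b|)^{\eps-1}\rfloor$. As $|b|\to1$, we have $|b|^n\to1$ and $(\log n)/L(b)\to1-\eps$. Also $\n{T_a(\varphi^n)}_2^2\le1-|b|^{2n}\le2(1-|b|)^\eps$. By \eqref{eq:I} with $\chi=\varphi^n-b^n$,
\[
\n{T_aI_{\varphi^n}\psi-b^nT_a\psi}_2\le C(1-|b|)^{\eps/2}\n\psi_* .
\]
Therefore $(\log n)\n{I_{\varphi^n}\psi}_*\ge(1-\eps)\beta(a)-o(1)$. Now let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:3}

\begin{proof}[Proof of part {\rm(i)}]
Here $\varphi_a(z)=z$, the function $\psi$ is bounded, and $\gamma(a)\le|\psi(a)|+c\beta(a)$. For the reverse inequality choose a sequence of points $a$ with $|a|\to1$ along which $|\psi(a)|\to s$ and $\beta(a)\to t$, where
\begin{equation}\label{eq:ext}
s+ct=\limsup_{|w|\to1}\big(|\psi(w)|+c\beta(w)\big).
\end{equation}
Limits below are taken along this sequence. If $t=0$, \eqref{eq:gamma} suffices, so let $t>0$. Write $L=L(a)$ and $h=L\,T_a\psi$, so that $\n h_2\to t$. We shall approximate $h/t$ in $H^2$ by elements of $\U$.

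The functions $q(z)=\log(2/(1-\bar az))$ are bounded in $BMOA$, and
\[
h=T_a(\psi q)-(\psi\circ\sigma_a)T_aq .
\]
Hence $\n h_5=O(1)$ by the John--Nirenberg inequality. Define on $\partial\D$
\[
u=L^2|T_a\psi|^5+L^{-3}|1-\bar az|^{-1/2},
\]
so that $\int u\dd m=O(L^{-3})$. Let $\chi$ be the outer function with modulus $\e^{-u}$ and $\chi(0)>0$. Then $\n{1-\chi}_2^2\le2-2\chi(0)=O(L^{-3})$. As $\n h_*=L\n\psi_*$, \eqref{eq:I} gives
\[
\n{h-I_\chi h}_2=O(L^{-1/2}).
\]

Let $E=\{w\in\D:P[u](w)\le L\}$. Off $E$ we have $|\chi|\le\e^{-L}$. Now let $w\in E$ and $w'=\sigma_a(w)$. Both terms of $u$ are moduli of $H^1$ functions, so they are dominated in $\D$ by $P[u]$. Thus
\[
|\psi(w')-\psi(a)|\le L^{-1/5},\qquad |1-\bar aw|\ge L^{-8}.
\]
The second inequality implies $L(w')\ge L-16\log L$. So $|w'|\to1$ and $|\psi(w')|\to s$, uniformly for $w\in E$. By \eqref{eq:ext} this forces $\beta(w')\le t+o(1)$, whence
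\[
\n{T_wh}_2=\frac{L}{L(w')}\beta(w')\le t+o(1)\qquad(w\in E).
\]
Lemma \ref{lem:max}(i) now gives $\n{I_\chi h}_*\le t+o(1)$. Also $\n{I_\chi h}_*\ge\n{I_\chi h}_2\to t$.

Choose $|\lambda|=1$ with $\lambda\psi(a)=|\psi(a)|$, and take $g=\lambda I_\chi h/\n{I_\chi h}_*$ in the definition of $\gamma(a)$. We obtain
\[
\gamma(a)\ge(s/t+c)\n h_2-o(1)\to s+ct,
\]
and Theorem \ref{thm1} completes the proof.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Let $b=\varphi(a)$. The functions $\sigma_b-b$ have norm one and tend to zero locally uniformly as $|b|\to1$. Moreover,
\[
T_a\wco(\sigma_b-b)=\psi(a)\varphi_a+(\varphi_a-b)T_a\psi .
\]
By \eqref{eq:null}, Lemma \ref{lem:dec} and the John--Nirenberg inequality,
\[
\ls\n{\psi(a)\varphi_a}_6\le C\n{\wco}_e,\qquad \ls\n{\varphi_a}_6\le C\n{C_\varphi}_e,
\]
the second estimate being the case $\psi=1$ of the first. Each $g\in\U$ can be written as $g'(0)z+z^2g_2$ with $\n{g_2}_6\le C$. H\"older's and Littlewood's inequalities therefore give
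\begin{equation}\label{eq:lin}
\ls\ \sup_{g\in\U}\n{\psi(a)(g\circ\varphi_a-g'(0)\varphi_a)}_2\le\Delta:=C\n{C_\varphi}_e\n{\wco}_e .
\end{equation}
The numbers $g'(0)$ fill $\overline\D$, and
\[
\max_{|\lambda|\le1}\n{\lambda\psi(a)\varphi_a+cL(b)T_a\psi}_2=\gamma_1(a).
\]
Hence $|\Gamma-\ls\gamma_1(a)|\le\Delta$.

Next apply Lemma \ref{lem:dec} to $f=z^n$, and \eqref{eq:lin} to $g=T_bf$. Uniformly in $n$,
\[
\Big|\n{T_a(\psi\varphi^n)}_2-n|b|^{n-1}(1-|b|^2)\alpha(a)\Big|\le\Delta+o(1)\qquad(|b|\to1).
\]
As $|b|\to1$, the supremum over $n$ of $n|b|^{n-1}(1-|b|^2)$ tends to $2/\e$, and so does the value at $n=\lfloor1/(1-|b|)\rfloor$. This choice of $n$ gives $A\ge\frac2\e\ls\alpha(a)-\Delta$. On the other hand, Lemma \ref{lem:max}(ii) gives
\[
A\le\sup_n\sup_{|\varphi(a)|\ge r}\n{T_a(\psi\varphi^n)}_2\qquad\text{for every }r<1,
\]
whence $A\le\frac2\e\ls\alpha(a)+\Delta$. Finally, \eqref{eq:zhao} follows from $\max\{\alpha,c\beta\}\le\gamma_1\le\alpha+c\beta$.
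\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec:4}

\begin{proof}[Proof of part {\rm(i)}]
For $k\ge1$ define $r_k\in(0,1)$ by $L(r_k)=2^k$, and put
\[
\psi_N=\sum_{k\ge N}2^{-k}(1+\sigma_{r_k}).
\]
This function is continuous on $\overline\D$, vanishes at $1$, and satisfies $\n{\psi_N}_\infty\le2^{2-N}$. For $0<r<1$,
\[
\n{T_a\sigma_r}_2^2=\frac{(1-r^2)(1-|a|^2)}{|1-ra|^2}\le4\min\Big\{\e^{-|L(a)-L(r)|},\ \frac{1-|a|^2}{|1-a|^2}\Big\}.
\]
So the $k$-th term contributes at most $2(1+d_k)\e^{-d_k/2}$ to $L(a)\n{T_a\psi_N}_2$, where $d_k=|L(a)-2^k|$. It follows that $L(a)\n{T_a\psi_N}_2$ is bounded and that it tends to $1$ along $a=r_j$. By the second bound in the minimum, it tends to $0$ at every boundary point other than $1$. Its upper limit $B_0\in[1,\infty)$ as $|a|\to1$ does not depend on $N$, since each single term contributes $o(1)$.

Choose $N$ large and then $s>0$ so that $\psi=s(1-z)+(B/B_0)\psi_N$ has $\n\psi_\infty=A$. Then $M_\psi$ is bounded and $\limsup_{|a|\to1}\beta(a)=B$. By \eqref{eq:LP}, $\n{\psi z^n}_*\to\n\psi_\infty=A$. Since $\psi(1)=0$ and $\beta$ tends to zero at all other boundary points, Theorem \ref{thm3}(i) gives $\n{M_\psi}_e=\max\{A,cB\}$.
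\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Let $\Lambda(z)=4+\log\frac2{1-z}$, $\psi=\sqrt\Lambda$ and $\varphi=\tanh(\psi/2)$. We have $\Re\psi>2$ and $|\Im\psi|\le\pi/(4\Re\psi)$, and $\psi\varphi-\psi$ is bounded. Hence $\psi,\psi\varphi\in BMOA$. The condition $|\varphi(a)|\to1$ means that $a\to1$, and then $\Im\psi(a)\to0$ and $L(\varphi(a))/\psi(a)\to1$.

From $T_a\Lambda=(\psi\circ\sigma_a+\psi(a))T_a\psi$ we get $\n{T_a\psi}_4\le C/|\psi(a)|$. Consequently $2\psi(a)T_a\psi=T_a\Lambda+o(1)$ in $H^2$. For a unimodular constant $\omega=\omega(a)$,
\[
\varphi_a=\omega\,\frac{\sinh(T_a\psi/2)}{\cosh(T_a\psi/2+i\Im\psi(a))}=\frac{\omega\,T_a\psi}{2\cos\Im\psi(a)}+O(|T_a\psi|^2).
\]
Thus $\n{\varphi_a}_2\to0$, so $C_\varphi$ is compact by \eqref{eq:ab}. In $H^2$ we also have
\[
\psi(a)\varphi_a=\tfrac\omega4T_a\Lambda+o(1),\qquad L(\varphi(a))T_a\psi=\tfrac12T_a\Lambda+o(1).
\]
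Finally $\limsup_{a\to1}\n{T_a\Lambda}_2=1/c$, because $\n\Lambda_*\le1/c$ and $T_a\Lambda\to-\ell$ in $H^2$ as $a\to1$ along the radius. By \eqref{eq:gamma} and Theorem \ref{thm1}, $\wco$ is bounded. Theorem \ref{thm3}(ii) gives
\[
\frac\e2A=\frac1{4c},\qquad B=\frac1{2c},\qquad \n{\wco}_e=\frac1{4c}+\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
Let $0<\theta<1/2$ and $F(w)=\exp(-\e^w)$, so that $\varphi=F(\theta\ell)$. For $a\in\D$ write $w=\theta\ell(a)=x+i\theta y$, where $x\in\mathbb R$ and $|y|<\pi/2$. Up to a rotation of the variable, $T_a\ell$ equals
\[
Z_y(z)=\log\frac{1+\e^{-iy}z}{1-\e^{iy}z}.
\]
In every $H^p$ with $p<\infty$, the function $Z_y$ depends continuously on $y\in[-\pi/2,\pi/2]$. Put $\mu_{jk}(y)=\langle Z_y^j,Z_y^k\rangle$. Since $y+\Im Z_y=\pm\pi/2$ on $\partial\D$, we have $\mu_{11}(y)=\pi^2/2-2y^2$. As $Z_0=\ell$ is odd and has nonnegative Taylor coefficients, $\mu_{21}(0)=0$ and $M:=\mu_{31}(0)>0$.

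We first estimate $A$. Because $\varphi^n=F(\theta\ell+\log n)$, all the seminorms $\n{\varphi^n}_*$ are equal, and
\[
A^2=\max_{x,y}Q(x,y),\qquad Q(x,y)=\n{F(w+\theta Z_y)-F(w)}_2^2 .
\]
Every derivative of $F$ is bounded in the strip $|\Im w|\le\pi/4$. With $F_k=F^{(k)}(w)/k!$, Taylor's formula gives, uniformly in $x$ and $y$,
\[
\theta^{-2}Q=|F_1|^2\mu_{11}+2\theta\Re(F_2\overline{F_1}\mu_{21})+\theta^2\big(|F_2|^2\mu_{22}+2\Re(F_3\overline{F_1}\mu_{31})\big)+O(\theta^3).
\]
As $\theta\to0$, this tends uniformly to $\exp(2x-2\e^x)(\pi^2/2-2y^2)$. So any maximizer $(x,y)$ of $Q$ tends to $(0,0)$. We have $F'(w)=-\e^{-1}(1-w^2/2+O(|w|^3))$ near $0$. At a maximizer, therefore,
\[
|F_1|^2=\e^{-2}(1-x^2)+o(x^2+\theta^2),\quad F_2=O(|w|),\quad \mu_{21}\to0,\quad 2F_3\overline{F_1}\to-\tfrac13\e^{-2}.
\]
It follows that
\begin{equation}\label{eq:Aexp}
\e^2\theta^{-2}A^2\le\frac{\pi^2}2(1-x^2)-\frac M3\theta^2+o(x^2+\theta^2)\le\frac{\pi^2}2-\frac M3\theta^2+o(\theta^2).
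\end{equation}

We turn to $\varphi_a$. Fix $\theta$. The condition $|\varphi(a)|\to1$ means that $x\to-\infty$. Up to a rotation of the variable,
\[
\varphi_a=\frac{\e^{-u}-\e^{-v}}{1-\e^{-\bar u-v}},\qquad u=\e^w,\quad v=u\,\e^{\theta Z_y}.
\]
If $x\to-\infty$ and the second parameter converges to $y$, these functions converge boundedly almost everywhere to
\[
\phi_y=\frac{\e^{\theta Z_y}-1}{\e^{\theta Z_y}+\e^{-2i\theta y}} .
\]
Hence $\ls\n{\varphi_a}_2=\max_y\n{\phi_y}_2$. By Theorem \ref{thm1}, $\n{C_\varphi}_e\ge\n{g\circ\phi_y}_2$ for every $y$ and every polynomial $g\in\U$. Expanding $\phi_0=\tanh(\theta\ell/2)$, we find
\[
4\theta^{-2}\n{\phi_0}_2^2=\frac{\pi^2}2-\frac M6\theta^2+O(\theta^4).
\]
Comparison with \eqref{eq:Aexp} proves the first inequality in (iii) for small $\theta$.

For the second, let $y=y(\theta)$ maximize $\n{\phi_y}_2$. As $\theta\to0$, the functions $2\phi_y/\theta-Z_y$ tend to zero in $H^4$, uniformly in $y$. Thus $y(\theta)\to0$ and $16\theta^{-4}\langle\phi_y^3,\phi_y\rangle\to M$. Fix $\theta$ so small that $\langle\phi_y^3,\phi_y\rangle\ne0$. For complex $\delta$ with $|\delta|\le1/4$, \eqref{eq:LP} gives
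\[
\n{T_a(z+\delta z^3)}_2^2=1+|\delta|^2+2\Re(\delta a^2)-|a|^2|1+\delta a^2|^2\le1+|\delta|^2 .
\]
So $g=(z+\delta z^3)/\sqrt{1+|\delta|^2}$ belongs to $\U$, and
\[
\n{C_\varphi}_e^2\ge\n{g\circ\phi_y}_2^2=\n{\phi_y}_2^2+2\Re\big(\delta\langle\phi_y^3,\phi_y\rangle\big)+O(|\delta|^2).
\]
For a suitable small $\delta$ the right-hand side exceeds $\n{\phi_y}_2^2$.
\end{proof}

\end{document}
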